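# A short proof of the lifting estimate for homogeneous Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leoni and Spector proved that, for $-1<a<m$, the rescaled heat extension $u$ of any $f\in\dot B^{m-a,1}(\mathbb R^n)$ satisfies $\int_{\mathbb R^{n+1}_+} t^a|D^{m+1}u|\le C|f|_{B^{m-a,1}}$. We prove this, including the existence of $u$, from three short calculus lemmas. The proof uses no PDE, semigroup property, Littlewood–Paley theory, embedding theorem or density theorem. It treats all derivatives and all exponents at once, and the Gaussian may be replaced by any Schwartz function.

## 1. Introduction

### Notation

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^n)$ and $\mathcal S$ for the Schwartz class on $\mathbb R^n$. The tensor of derivatives of order $j$ in $x\in\mathbb R^n$ is $\nabla^j$. The tensor of derivatives of order $N$ in $(x,t)\in\mathbb R^{n+1}_+=\mathbb R^n\times(0,\infty)$ is $D^N$. Tensors carry the Euclidean norm. Put
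$$\Delta_hg=g(\cdot+h)-g,\qquad \varphi_t(x)=t^{-n}\varphi(x/t),\qquad E_\varphi f(x,t)=(\varphi_t*f)(x).$$

Given $s>0$, write
$$s=k+\sigma,\qquad k\in\mathbb N_0,\quad 0<\sigma\le1,\qquad r=\lfloor\sigma\rfloor+1\in\{1,2\}.$$
For $1\le p,q<\infty$, the homogeneous Besov space $\dot B^{s,p}_q$ consists of all $f\in W^{k,p}_{\rm loc}(\mathbb R^n)$ such that
$$|f|_{B^{s,p}_q}^q:=\int_{\mathbb R^n}\|\Delta_h^r\nabla^kf\|_p^q\,\frac{dh}{|h|^{n+\sigma q}}<\infty .$$
The index $q$ is omitted when $q=p$. This is the definition in [LS, Section 2]. In particular, no growth condition is imposed on $f$.

### Previous results

Let $W(x)=(4\pi)^{-n/2}e^{-|x|^2/4}$. The main theorem of Leoni and Spector [LS, Theorem 1.1] states that if $m\in\mathbb N_0$, $-1<a<m$ and $f\in\dot B^{m-a,1}$, then
$$\int_{\mathbb R^{n+1}_+}t^a\,|D^{m+1}E_Wf|\,dx\,dt\le C\,|f|_{B^{m-a,1}}. \tag{1}$$
Their Theorem 1.2 is the analogue for $1\le p<\infty$.

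Lifting theorems of this kind go back to Gagliardo [G]. For inhomogeneous Besov spaces, the weighted higher order theorem is due to Uspenskiĭ [U], who used the harmonic extension, its semigroup property and Hardy's inequality. Mironescu and Russ [MR] gave another proof, using Littlewood–Paley theory. They also observed that the streamlined account in [M, §10.1] omits the estimate of the mixed derivatives. As explained in [LS, Section 1], which we follow for this history, adapting [MR] to homogeneous spaces requires a nontrivial density result.

There are two difficulties in proving (1).

1. **Mixed derivatives.** For integer $s$, the seminorm controls only second differences. Uspenskiĭ's symmetrization expresses convolution with an *even* kernel of mean zero through second differences, but $\partial_t\partial_iW_t$ is odd. Leoni and Spector overcome this with the heat equation and the semigroup property of the Gaussian; see [LS, Remark 3.3].

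2. **Existence of the extension.** One must control $f$ at infinity. Leoni and Spector quote the inclusion $\dot B^{s,p}\subset L^p+\dot W^{l,p}$ from [L, Remark 17.27]. They then prove polynomial growth in an appendix, either through an embedding into a Zygmund space or through a representation theorem of Mizuta.

### What is new

The contribution of this note is a short, self-contained proof of the following statement.

**Theorem.** *Let $\varphi\in\mathcal S$, $1\le p,q<\infty$, $N\in\mathbb N$, $0<s<N$ and $f\in\dot B^{s,p}_q$. Then the integral defining $u=E_\varphi f$ converges absolutely at every point of $\mathbb R^{n+1}_+$, the function $u$ is smooth, and*
$$\|D^Nu(\cdot,t)\|_p\le C\,t^{k-N-n}\int_{|h|<t}\|\Delta_h^r\nabla^kf\|_p\,dh\qquad\text{for every }t>0. \tag{2}$$
*Consequently,*
$$\int_0^\infty t^{(N-s)q-1}\,\|D^Nu(\cdot,t)\|_p^q\,dt\le C\,|f|^q_{B^{s,p}_q}. \tag{3}$$
*If $\int\varphi=1$, then $u(\cdot,t)\to f$ in $L^p_{\rm loc}$ as $t\to0$. The constants depend only on $n,N,s,p,q$ and $\varphi$.*

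To recover the results of [LS], take $\varphi=W$, $N=m+1$, $q=p$ and $s=m+1-(a+1)/p$. The weight in (3) is then $t^a$, and $0<s<N$ means exactly $-1<a<p(m+1)-1$. So (3) is [LS, Theorem 1.2], and for $p=1$ it is (1) in its full range. The arbitrary kernel and the estimate (2) at each height go beyond [LS] and need no extra work.

The idea is to symmetrize an auxiliary even mollifier $\rho$ instead of the extension kernel. At height $t$ we split
$$f=(f-\rho_t*f)+\rho_t*f .$$
Each piece has a finite Sobolev seminorm. For such functions the chain rule estimates all derivatives of the extension, mixed or not. The same splitting, iterated, controls the growth of $f$.

The ingredients are classical. The symmetrization is Uspenskiĭ's [U]. Splitting a function at a given scale is the idea behind Peetre's $K$-functional, and Lemma 1 is a version of the standard bound for that functional by a modulus of smoothness (see [JS] and [L, Chapter 17]). We prove what we need directly and use no result from these sources.

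## 2. The proof

Fix an even function $\rho\in C_c^\infty(\mathbb R^n)$, supported in the unit ball, with $\rho\ge0$ and $\int\rho=1$. Throughout, $1\le p<\infty$, and functions may be tensor-valued.

**Lemma 1 (splitting).** *For $g\in L^p_{\rm loc}$, $r\in\{1,2\}$ and $t>0$,*
$$\|g-\rho_t*g\|_p+t^r\|\nabla^r(\rho_t*g)\|_p\le C\,t^{-n}\int_{|h|<t}\|\Delta_h^rg\|_p\,dh .$$

*Proof.* Let $\eta=\rho$, or $\eta=\partial^\alpha\rho$ with $|\alpha|=r$. Then $\int\eta$ is $1$ or $0$, respectively. Hence
$$\int_{\mathbb R^n}\eta_t(h)\,\big[g(x-h)-g(x)\big]\,dh$$
equals $(\rho_t*g-g)(x)$ in the first case and $t^r\partial^\alpha(\rho_t*g)(x)$ in the second.

If $r=1$, write the bracket as $-\Delta_hg(x-h)$. If $r=2$, then $\eta$ is even, so the bracket may be replaced by its even part in $h$, which is $\frac12\Delta_h^2g(x-h)$. Since $|\eta_t(h)|\le Ct^{-n}\mathbf 1_{\{|h|<t\}}$, Minkowski's integral inequality gives the claim. ∎

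Call a function *moderate* if it is the sum of an $L^p$ function and a continuous function of at most polynomial growth.

**Lemma 2 (growth).** *If $j\in\mathbb N_0$, $v\in W^{j,p}_{\rm loc}$ and $\nabla^jv\in L^p$, then $v$ is moderate.*

*Proof.* We use induction on $j$; the case $j=0$ is trivial. For $j\ge1$, write $v=\rho*v+(v-\rho*v)$.

By Hölder's inequality, $\nabla^j(\rho*v)=\rho*\nabla^jv$ is bounded. By Taylor's formula, the smooth function $\rho*v$ is therefore $O(1+|x|^j)$.

For $g=\nabla^{j-1}v$, the fundamental theorem of calculus gives $\|\Delta_hg\|_p\le|h|\,\|\nabla^jv\|_p$. Hence
$$\|\nabla^{j-1}(v-\rho*v)\|_p\le\int\rho(h)\,\|\Delta_{-h}g\|_p\,dh\le\|\nabla^jv\|_p<\infty ,$$
and $v-\rho*v$ is moderate by the induction hypothesis. ∎

If $\varphi\in\mathcal S$, then $\varphi_t(x-y)$ and all its derivatives decay rapidly in $y$, locally uniformly in $(x,t)\in\mathbb R^{n+1}_+$. So for moderate $v$ the integral $E_\varphi v$ converges absolutely, and it may be differentiated under the integral sign any number of times.

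**Lemma 3 (Sobolev data).** *Let $\varphi\in\mathcal S$ and let $0\le j\le N$ be integers. If $v\in W^{j,p}_{\rm loc}$ and $\nabla^jv\in L^p$, then*
$$\|D^NE_\varphi v(\cdot,t)\|_p\le C\,t^{j-N}\|\nabla^jv\|_p\qquad\text{for every }t>0.$$

*Proof.* By Lemma 2, $v$ is moderate. The chain rule gives
$$\partial_i(\varphi_t)=t^{-1}(\partial_i\varphi)_t,\qquad \partial_t(\varphi_t)=-\sum_{i=1}^n\partial_i\big((x_i\varphi)_t\big), \tag{4}$$
where $x_i\varphi$ denotes the Schwartz function $x\mapsto x_i\varphi(x)$. We use induction on $j$, for all $\varphi$ and $N$ at once.

Let $j=0$. By repeated use of (4), every derivative of order $N$ of $(x,t)\mapsto\varphi_t(x)$ has the form $t^{-N}\psi_t(x)$ with $\psi\in\mathcal S$. The claim follows from Young's inequality $\|\psi_t*v\|_p\le\|\psi\|_1\|v\|_p$.

Let $j\ge1$. Both $v$ and $\partial_iv$ are moderate by Lemma 2, so we may integrate by parts against Schwartz functions. Together with (4), this gives
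$$\partial_iE_\varphi v=E_\varphi(\partial_iv),\qquad \partial_tE_\varphi v=-\sum_{i=1}^nE_{x_i\varphi}(\partial_iv).$$
Apply the induction hypothesis, with $j-1$ and $N-1$, to each term on the right. ∎

**Proof of the Theorem.** Set
$$\omega(t)=t^{-n}\int_{|h|<t}\|\Delta_h^r\nabla^kf\|_p\,dh .$$
By Hölder's inequality,
$$\omega(t)^q\le C\,t^{-n}\int_{|h|<t}\|\Delta_h^r\nabla^kf\|_p^q\,dh, \tag{5}$$
and the right side is finite because $f\in\dot B^{s,p}_q$.

Fix $\tau>0$ and write $f=v+w$ with $w=\rho_\tau*f$. Lemma 1, applied to $g=\nabla^kf$, gives
$$\|\nabla^kv\|_p+\tau^r\|\nabla^{k+r}w\|_p\le C\,\omega(\tau)<\infty. \tag{6}$$
By Lemma 2, $v$ and $w$ are moderate, and hence so is $f$. Thus $u=E_\varphi v+E_\varphi w$ is well defined and smooth.

Since $k+r=\lfloor s\rfloor+1\le N$, Lemma 3 applies to $v$ with $j=k$ and to $w$ with $j=k+r$. For every $t>0$ it gives
$$\|D^Nu(\cdot,t)\|_p\le C\,t^{k-N}\big(\|\nabla^kv\|_p+t^r\|\nabla^{k+r}w\|_p\big).$$
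At $t=\tau$, the right side is at most $C\tau^{k-N}\omega(\tau)$ by (6). As $\tau$ was arbitrary, this proves (2).

By (2), (5) and Tonelli's theorem, the left side of (3) is at most
$$C\int_{\mathbb R^n}\|\Delta_h^r\nabla^kf\|_p^q\int_{|h|}^\infty\frac{dt}{t^{\,n+\sigma q+1}}\,dh=\frac{C}{n+\sigma q}\,|f|^q_{B^{s,p}_q}.$$

Finally, suppose $\int\varphi=1$, so that $\varphi_t$ is an approximate identity, and recall that $f$ is moderate. The convolutions of its $L^p$ part converge in $L^p$, and those of its continuous, polynomially bounded part converge locally uniformly. Hence $u(\cdot,t)\to f$ in $L^p_{\rm loc}$. ∎

This completes the proof of (1) and of its $L^p$ version.

## 3. Comparison with earlier proofs

| Task | In [LS] | Here |
|---|---|---|
| Mixed derivatives | Heat equation, semigroup factorization, then symmetrization inside a triple convolution | No separate treatment (Lemma 3) |
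| Integer and non-integer $s$ | Separate arguments | One sentence of Lemma 1 |
| The case $p>1$ | A further argument (Theorem 3.5) | No change |
| Integration in $t$ | Weighted kernel estimates (Lemma 3.2) | The integral of a power of $t$ |
| Existence of $u$ | A quoted decomposition theorem and the appendix (Theorem A.1) | The splitting (6) and Lemma 2 |

Unlike [U], the proof needs neither harmonicity nor Hardy's inequality. Unlike [MR], it does not rest on the equivalence between the difference and Littlewood–Paley descriptions of Besov spaces. It works directly with the given $f$, so the question of density of test functions in $\dot B^{s,p}_q$ does not arise.

## 4. A by-product: the harmonic extension

This section is not needed for the Theorem. It shows that Uspenskiĭ's estimate for the Poisson kernel $P_t$ (see also [LS, Theorems 5.1 and 5.6]) follows by averaging.

**Corollary.** *Let $p,q,N,s$ and $f$ be as in the Theorem, and assume that $\int|f(x)|(1+|x|)^{-n-1}dx<\infty$. Then (3) also holds with $u$ replaced by the harmonic extension $U(\cdot,t)=P_t*f$.*

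*Proof.* We use the classical subordination formula [S, Chapter III, §2], in the form
$$P_t=\int_0^\infty W_{\lambda t}\,\mu(\lambda)\,d\lambda,\qquad \mu(\lambda)=\pi^{-1/2}\lambda^{-2}e^{-1/(4\lambda^2)} .$$
Since $\partial_t^2U=-\sum_i\partial_i^2U$, it suffices to estimate $\partial U$, where $\partial=\partial_x^\beta\partial_t^l$ with $|\beta|+l=N$ and $l\le1$.

We have $|\partial(W_{\lambda t})|\le C\lambda^{-|\beta|}t^{-N}W_{2\lambda t}$ and $\lambda^{-|\beta|}\mu(\lambda)\le C\mu(2\lambda)$. These bounds, and the same bounds for lower order derivatives, allow us to differentiate the subordination formula under the integral sign. They also give
$$\int_0^\infty|\partial(W_{\lambda t})|\,\mu(\lambda)\,d\lambda\le C\,t^{-N}P_t .$$
Since $P_t*|f|<\infty$, Fubini's theorem yields, with $u=E_Wf$,
$$\partial U(x,t)=\int_0^\infty\lambda^l\,(\partial u)(x,\lambda t)\,\mu(\lambda)\,d\lambda .$$

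Let $\|F\|_*^q=\int_0^\infty t^{(N-s)q-1}\|F(\cdot,t)\|_p^q\,dt$. Replacing $F(x,t)$ by $F(x,\lambda t)$ multiplies $\|F\|_*$ by $\lambda^{s-N}$. By Minkowski's inequality,
$$\|\partial U\|_*\le\|\partial u\|_*\int_0^\infty\lambda^{l+s-N}\mu(\lambda)\,d\lambda .$$
The last integral is finite because $l+s-N<1$. Now apply (3) to $u$. ∎
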